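\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Steering Flags and Generic Cocycles over a Minimal Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

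\begin{abstract}
We give a short proof of a theorem of Bochi: over a minimal homeomorphism of a compact space of finite dimension, the Oseledets splitting of a generic linear cocycle is its finest dominated splitting, for all invariant probabilities at once. We show that, in the absence of domination, small perturbations can steer any complete flag to any other in bounded time. A bisection argument then makes the quasiconformal distortion along an orbit segment logarithmic in its length.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}

Throughout, $T$ is a homeomorphism of a compact Hausdorff space $X$, and $\E$ is a real vector bundle of rank $d$ over $X$, with a Riemannian metric. An element $A$ of $\Aut(\E,T)$ is a continuous family of linear isomorphisms $A(x)\colon \E(x)\to\E(Tx)$. We write $A^n(x) := A(T^{n-1}x)\cdots A(x)$. With the norm $\sup_x\|A(x)\|$, the set $\Aut(\E,T)$ is open in a Banach space, and so it is a Baire space.

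The singular values of an isomorphism $L$ between euclidean spaces of dimension $d$ are denoted by $\|L\|=\s_1(L)\ge\dots\ge\s_d(L)=\m(L)$. An $A$-invariant splitting $\E=\E_1\oplus\dots\oplus\E_k$ is \emph{dominated} if, for some $c>0$ and $\tau>1$,
$$
\m\big(A^n(x)|\E_i\big) > c\,\tau^n\,\big\|A^n(x)|\E_{i+1}\big\|
\qquad (x\in X,\ n\ge 0,\ 1\le i<k).
$$
It is \emph{trivial} if $k=1$. The dominated splitting with the largest $k$ is unique, and is called the \emph{finest}.

The map $T$ is \emph{minimal} if all its orbits are dense, and $X$ has \emph{finite dimension} if it embeds in some $\R^D$. Our purpose is to give a simpler proof of the following result.

\begin{maintheorem}[Bochi \cite{Bo}]\label{t.main}
Suppose that $X$ has finite dimension and $T$ is minimal. Then every $A$ in a residual subset of $\Aut(\E,T)$ has the following property: for each $T$-invariant probability $\mu$, the Oseledets splitting of $A$ is equal to its finest dominated splitting at $\mu$-almost every point.
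\end{maintheorem}

The corresponding statement for one ergodic measure is due to Bochi and Viana \cite{BV}. The case of $\SL(2,\R)$-cocycles is due to Avila and Bochi \cite{AB}.

\subsection{Uniform properties}

The \emph{quasiconformal distortion} of $L$ is
$$
\kappa(L) := \log\big(\|L\|\,\|L^{-1}\|\big).
$$
It satisfies $\kappa(L'L)\le\kappa(L')+\kappa(L)$. It is unchanged by composition with isometries, and does not increase under restriction to a subspace. We will prove directly that, for generic $A$, every bundle $\F$ of the finest dominated splitting satisfies
\begin{equation}\label{e.uniform}
\lim_{n\to\infty}\frac1n\sup_{x\in X}\kappa\big(A^n(x)|\F\big)=0 .
\end{equation}
This is the uniform form of the theorem, which is also obtained in \cite{Bo}.

\subsection{Comments on the proof and plan of the paper}

The proof in \cite{Bo} lowers one gap between singular values in each orbit segment. This makes a specially designed semicontinuous function drop by a definite factor, and the residual set is the set of continuity points of that function. The delicate part is to choose the gap and the place of the perturbation, and to bound the effect on the other singular values.

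Here all the gaps are treated together. If there is no domination, an orbit segment of a fixed length can be perturbed so as to carry any given complete flag to any other (Lemma~\ref{l.flags}). Placing such a segment between two products $P$ and $Q$, we match the singular directions of $P$ with those of $Q$ in reverse order. Up to a constant, the resulting distortion is then at most the \emph{maximum} of $\kappa(P)$ and $\kappa(Q)$, instead of their sum (Lemma~\ref{l.reverse}). Repeated bisection gives distortion $O(\log n)$ along any segment of length $n$. Thus density is obtained by one perturbation. We need no auxiliary semicontinuous function, no exterior powers and no subadditive ergodic theorem.

Several ingredients come from earlier work. Lemma~\ref{l.turn} is a version of the classical rotation technique of Millionshchikov and Ma\~n\'e; compare \cite[Prop.~7.1]{BV}. The choice of vectors in Lemma~\ref{l.lines} is taken from an argument of Bochi and Gourmelon in \cite[\S3.1]{Bo}. For $d=2$, the reversal of singular directions is the mechanism of \cite{AB}. At periodic orbits, expansion rates were equalized by permuting directions in \cite{BDP}. Lemmas~\ref{l.lines} and~\ref{l.flags} are akin to the chain transitivity theorems for projective and flag bundles in \cite{Se,BS}, which we do not use; in our statements the base orbit and the arrival time are prescribed. The final patching is a shortened form of the tower argument of \cite{AB,Bo}.

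Apart from textbook material, the only result quoted without proof is the singular value criterion for domination (Theorem~\ref{t.BG}), on which \cite{Bo} also relies.

In \S\ref{s.initial} we reduce the theorem to a density statement. In \S\ref{s.segment} we perturb along one segment of orbit, and in \S\ref{s.global} we assemble these perturbations.

\section{First considerations}\label{s.initial}

\subsection{Facts about domination}

We use the following standard properties; see \cite[Appendix~B]{BDV}. The bundles of a dominated splitting are continuous. The finest dominated splitting refines all the others, and is itself refined almost everywhere by the Oseledets splitting of any invariant probability. Finally, a dominated splitting \emph{persists}: every automorphism close to $A$ has a dominated splitting whose bundles are uniformly close to the given ones.

We also need one implication of the following criterion.

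\begin{theorem}[{\cite[Thrm.~A]{BG}}]\label{t.BG}
Let $A\in\Aut(\E,T)$ and $1\le i<d$. There is a dominated splitting $\E_1\oplus\E_2$ with $\dim\E_1=i$ if and only if there are $c>0$ and $\tau>1$ such that $\s_i(A^n(x))>c\,\tau^n\,\s_{i+1}(A^n(x))$ for all $x\in X$ and $n\ge0$.
\end{theorem}

\subsection{Reduction to a density statement}

Sections \ref{s.segment} and \ref{s.global} will establish:

\begin{proposition}\label{p.dense}
Suppose that $X$ has finite dimension, $T$ is minimal, and $A\in\Aut(\E,T)$ has no nontrivial dominated splitting. Given $\delta>0$, every neighborhood of $A$ contains some $B$ for which there is $n\ge1$ with $\kappa(B^n(x))<\delta n$ for all $x\in X$.
\end{proposition}

\begin{proof}[Proof of the Main Theorem, assuming Proposition~\ref{p.dense}]
Let $\cU_\delta$ be the set of those $A$ that have a dominated splitting $\E_1\oplus\dots\oplus\E_k$, possibly trivial, and an integer $n\ge1$ such that
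$$
\kappa\big(A^n(x)|\E_i\big)<\delta n \qquad\text{for all $x$ and $i$.}
$$
By persistence and compactness, $\cU_\delta$ is open.

To see that it is dense, take any $A$, with finest dominated splitting $\E_1\oplus\dots\oplus\E_k$. By maximality of $k$, no restriction $A|\E_i$ has a nontrivial dominated splitting. So the proposition gives $B_i\in\Aut(\E_i,T)$, as close to $A|\E_i$ as we wish, and corresponding times $n_i$. By subadditivity, we may replace the $n_i$ by a common multiple. The automorphism $B_1\oplus\dots\oplus B_k$ is close to $A$, and the same splitting is dominated for it. Hence it belongs to $\cU_\delta$.

Now let $A$ lie in the residual set $\bigcap_{j\ge1}\cU_{1/j}$, and let $\F$ be a bundle of its finest dominated splitting. Since $\F$ is contained in a bundle of each dominated splitting, for every $j$ there is $n$ with $\sup_x\kappa(A^n(x)|\F)<n/j$. By subadditivity, \eqref{e.uniform} holds. So at any point $x$ where the Oseledets splitting is defined, all nonzero vectors of $\F(x)$ have the same Lyapunov exponent. Almost everywhere $\F(x)$ is a sum of Oseledets spaces, and therefore it is a single one.
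\end{proof}

\section{Removing distortion along segments of orbit}\label{s.segment}

The goal of this section is the next statement, where the dimension of $X$ plays no role.

\begin{mainlemma}\label{l.main}
Let $T$ be minimal, let $A\in\Aut(\E,T)$ have no nontrivial dominated splitting, and let $\epsilon>0$. There is $c\ge0$ such that for all $x\in X$ and $n\ge1$ one can find isomorphisms $L_j\colon\E(T^jx)\to\E(T^{j+1}x)$, $0\le j<n$, with
$$
\|L_j-A(T^jx)\|<\epsilon
\qquad\text{and}\qquad
\kappa(L_{n-1}\cdots L_0)\le c\,(2+\log_2 n).
$$
\end{mainlemma}

\subsection{Lemmas from linear algebra}

A \emph{string} of length $n\ge0$ is a sequence of isomorphisms
$$
V_0\xrightarrow{A_0}V_1\xrightarrow{A_1}\cdots\xrightarrow{A_{n-1}}V_n
$$
between euclidean spaces of dimension $d$. Its \emph{product} is $A_{n-1}\cdots A_0$, and we say that the string \emph{sends} a subspace or a flag to its image under the product. An \emph{$\alpha$-perturbation} of the string replaces each $A_j$ by $R_j'A_jR_j$, where $R_j$ and $R_j'$ are isometries of $V_j$ and $V_{j+1}$ at distance at most $\alpha$ from the identity. This moves $A_j$ by at most $2\alpha\|A_j\|$ and does not change $\kappa(A_j)$. An $\alpha$-perturbation of a $\beta$-perturbation is an $(\alpha+\beta)$-perturbation.

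Fix $\alpha\in(0,\pi/2)$ and put $\eta:=\sin\alpha$. For $1\le i<d$, a string of length $m\ge1$ with product $M$ is called an \emph{$i$-gate} if
\begin{equation}\label{e.gate}
\s_i(M)<\eta^2(1+\eta^2)^{m-1}\,\s_{i+1}(M).
\end{equation}
A string \emph{spells} the word $i_1i_2\dots i_k$ if it contains an $i_1$-gate, an $i_2$-gate, \dots, an $i_k$-gate as non-overlapping substrings, in this order.

A \emph{singular basis} for $M$ is an orthonormal basis $e_1,\dots,e_d$ of its domain such that the vectors $Me_i$ are orthogonal and $\|Me_i\|=\s_i(M)$.

\begin{lemma}\label{l.turn}
Consider an $i$-gate with product $M$, and unit vectors $v$, $w$ with $\|Mv\|\le\s_i(M)$ and $\|Mw\|\ge\s_{i+1}(M)$. Then some $\alpha$-perturbation of the gate sends the line $\R v$ to the line $\R Mw$.
\end{lemma}

\begin{proof}
Let $v_j,w_j\in V_j$ be the successive images of $v,w$, for $0\le j\le m$. We are allowed one rotation of angle at most $\alpha$ in each $V_j$. If for some $j$ the lines $\R v_j$ and $\R w_j$ make an angle at most $\alpha$, a single rotation suffices. So assume that all these angles exceed $\alpha$. Then
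\begin{equation}\label{e.angle}
\|v_j+tw_j\|\ge\eta\, t\,\|w_j\| \qquad (t\ge0).
\end{equation}
Let $t_j:=\eta(1+\eta^2)^j$, and make the following changes of vector:
\begin{itemize}
\item in $V_0$, from $v$ to $v+t_0w$;
\item in $V_j$ with $0<j<m$, from $v_j+t_{j-1}w_j$ to $v_j+t_jw_j$;
\item in $V_m$, from $t_{m-1}w_m$ to $v_m+t_{m-1}w_m$.
\end{itemize}
Each time, the norm of the change is at most $\eta$ times the norm of the first vector. This is clear in $V_0$. In $V_j$ it follows from \eqref{e.angle}, because $t_j-t_{j-1}=\eta^2t_{j-1}$. In $V_m$ it follows from \eqref{e.gate}, which gives $\|v_m\|\le\eta\,t_{m-1}\|w_m\|$. So in each case the two vectors make an angle at most $\alpha$, and the corresponding lines differ by an allowed rotation. Performing these rotations, the last one in reverse, we send $\R v$ to $\R w_m$.
\end{proof}

\begin{lemma}\label{l.lines}
Suppose that a string spells $12\dots i$, where $0\le i<d$. Given a line $\Lambda\subset V_0$ and a subspace $H\subset V_n$ of codimension $i$, some $\alpha$-perturbation sends $\Lambda$ into $H$. In particular, if $i=d-1$ then any line can be sent to any line.
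\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Replacing $H$ by a preimage, we may assume that the string ends with the $i$-gate. Let $M$ be the product of this gate, with singular basis $e_1,\dots,e_d$.

The span of $e_i,\dots,e_d$ has codimension $i-1$. By induction, the part of the string before the gate can be perturbed so as to send $\Lambda$ to a line $\R v$ in this span. Taking $\|v\|=1$, we have $\|Mv\|\le\s_i(M)$. On the other hand, $M^{-1}H$ has codimension $i$, so it contains a unit vector $w$ in the span of $e_1,\dots,e_{i+1}$. Then $\|Mw\|\ge\s_{i+1}(M)$. Lemma~\ref{l.turn} perturbs the gate so as to send $\R v$ to $\R Mw\subset H$.
\end{proof}

A \emph{flag} in $V$ is a chain of subspaces $F=(F_1\subset\dots\subset F_d=V)$ with $\dim F_i=i$.

\begin{lemma}\label{l.flags}
For every $d\ge1$ there is a word $\omega_d$ in the letters $1,\dots,d-1$ with the following property. If a string in dimension $d$ spells $\omega_d$, and $F$, $G$ are flags in $V_0$, $V_n$, then some $d\alpha$-perturbation sends $F$ to $G$.
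\end{lemma}

\begin{proof}
For $d=1$ take the empty word. For $d\ge2$, write $\omega_{d-1}=i_1\dots i_k$ and $\lambda=12\dots(d-1)$, and define
$$
\omega_d:=\lambda\,i_1\,\lambda\,i_2\,\lambda\dots\lambda\,i_k\,\lambda .
$$
A string spelling $\omega_d$ consists of $k$ gates, of indices $i_1,\dots,i_k$, alternating with $k+1$ substrings that spell $\lambda$. By Lemma~\ref{l.lines}, we can $\alpha$-perturb these $k+1$ substrings so that the line $F_1$ enters each of the $k$ gates along the last vector $e_d$ of a singular basis for its product, and ends at $G_1$. Let $\Lambda_j\subset V_j$ be the successive images of $F_1$ under the perturbed string.

This string induces a string in dimension $d-1$ on the quotients $V_j/\Lambda_j$, which we identify with the euclidean spaces $\Lambda_j^\perp$. If $M$ is the product of one of the $k$ gates, the induced map is $M|e_d^\perp$, and its singular values are $\s_1(M),\dots,\s_{d-1}(M)$. Since $i_1,\dots,i_k\le d-2$, the inequalities \eqref{e.gate} still hold. So the quotient string spells $\omega_{d-1}$.

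By induction, a $(d-1)\alpha$-perturbation of the quotient string sends the flag $(F_i/F_1)_{i\ge2}$ to $(G_i/G_1)_{i\ge2}$. Extend the isometries of $\Lambda_j^\perp$ that it uses by the identity on $\Lambda_j$. We obtain a $d\alpha$-perturbation of the original string that sends $F_1$ to $G_1$ and induces the desired map on the quotients. It therefore sends $F$ to $G$.
\end{proof}

The last lemma tells us which flags to match.

\begin{lemma}\label{l.reverse}
Let $P\colon V_0\to V_1$ and $Q\colon V_2\to V_3$ be isomorphisms between euclidean spaces of dimension $d$. There are flags $F$ in $V_1$ and $G$ in $V_2$ such that every isomorphism $S\colon V_1\to V_2$ with $S(F)=G$ satisfies
$$
\kappa(QSP)\le\max\{\kappa(P),\kappa(Q)\}+\kappa(S)+2\log d .
$$
\end{lemma}

\begin{proof}
Choose orthonormal bases of the four spaces in which
\begin{align*}
P&=\diag(p_1,\dots,p_d), & p_1&\ge\dots\ge p_d>0,\\
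Q&=\diag(q_1,\dots,q_d), & 0&<q_1\le\dots\le q_d .
\end{align*}
Let $F$ and $G$ be the coordinate flags, so that $S$ and $S^{-1}$ are upper triangular. For $i\le j$ we have $q_i\le q_j$, and hence
$$
|(QSP)_{ij}|=q_i\,|S_{ij}|\,p_j\le\|S\|\,p_jq_j ,\qquad
|((QSP)^{-1})_{ij}|=\frac{|(S^{-1})_{ij}|}{p_iq_j}\le\frac{\|S^{-1}\|}{p_iq_i}.
$$
The other entries vanish. The norm of a $d\times d$ matrix is at most $d$ times the largest modulus of its entries, so
$$
\kappa(QSP)\le\max_{i,j}\log\frac{p_jq_j}{p_iq_i}+\kappa(S)+2\log d .
$$
For any $i,j$, one of the ratios $p_j/p_i$ and $q_j/q_i$ is at most $1$. Thus the maximum is at most $\max\{\kappa(P),\kappa(Q)\}$.
\end{proof}

\subsection{Proof of the Main Lemma}

We first check that gates occur with bounded gaps along every orbit, and then we bisect.

\begin{proof}[Proof of Main Lemma~\ref{l.main}]
Choose $\alpha\in(0,\pi/2)$ with $2d\alpha\sup_x\|A(x)\|<\epsilon$, and let $\eta=\sin\alpha$. By an \emph{orbit string} we mean one of the form $A(x),\dots,A(T^{n-1}x)$.

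Let $1\le i<d$. Since there is no domination, Theorem~\ref{t.BG} gives $x\in X$ and $m\ge0$ such that
$$
\frac{\s_i(A^m(x))}{\s_{i+1}(A^m(x))}\le\frac{\eta^2}{2}(1+\eta^2)^m<\eta^2(1+\eta^2)^{m-1}.
$$
The left side is at least $1$, so $m\ge1$. By continuity, the orbit string of length $m$ that starts at any point near $x$ is an $i$-gate. By minimality and compactness, every orbit enters a given nonempty open set within a bounded time. Hence all sufficiently long orbit strings contain an $i$-gate, for each $i$. So there is $\ell\ge1$ such that every orbit string of length $\ell$ spells $\omega_d$. Put
$$
c:=\ell\,\sup_x\kappa(A(x))+2\log d .
$$

We claim that every orbit string of length $n\le2^k\ell$ has a $d\alpha$-perturbation whose product has distortion at most $(k+1)c$. Taking $k=\lceil\log_2n\rceil$, this gives the Main Lemma.

The claim is proved by induction on $k\ge0$. If $n\le\ell$, no perturbation is needed. Otherwise $k\ge1$, and we cut the string into three pieces: a middle one of length $\ell$, and two outer ones of lengths at most $2^{k-1}\ell$. By induction, we perturb the outer pieces so that their products $P$ and $Q$ have distortion at most $kc$. Let $F$ and $G$ be the flags given by Lemma~\ref{l.reverse}. By Lemma~\ref{l.flags}, we perturb the middle piece so that its product $S$ sends $F$ to $G$. Since $\kappa(S)\le\ell\sup_x\kappa(A(x))$, we get $\kappa(QSP)\le kc+c$.
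\end{proof}

\section{Patching the segments}\label{s.global}

Call a set $Z\subset X$ \emph{thin} if $\sup_{x\in X}\#\{j\in\Z;\ T^jx\in Z\}<\infty$, and call a set \emph{tame} if its boundary is thin. Subsets and finite unions of thin sets are thin. So tame sets are closed under finite unions, finite intersections, complements, and images by $T^{\pm1}$.

The next lemma is the only point at which finite dimension is essential. It is known (see \cite{Li} and the proof of \cite[Lemma~3]{AB}), and we include a short proof by general position.

\begin{lemma}\label{l.tame}
If $X\subset\R^D$ and $T$ has no periodic points, then the tame open sets form a basis of the topology of $X$.
\end{lemma}

\begin{proof}
Consider integers $n_0<\dots<n_D$ and a compact set $K\subset X$ such that the sets $T^{n_i}K$ are pairwise disjoint. The functions $f\in C(X,\R)$ for which the map
$$
\Phi_f:=(f\circ T^{n_0},\dots,f\circ T^{n_D})\colon K\to\R^{D+1}
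$$
has no zero form an open set. This set is also dense. Indeed, any $\Phi_f$ can be approximated on $K$ by a polynomial map $\R^D\to\R^{D+1}$. The image of that map has measure zero, so after a small translation it avoids $0$. By disjointness and Tietze's theorem, the resulting map coincides on $K$ with $\Phi_g$ for some $g$ close to $f$.

As there are no periodic points, for each $(n_0,\dots,n_D)$ finitely many such sets $K$ cover $X$. By Baire's theorem, there is a dense set of functions $f$ that vanish at most $D$ times along each orbit. Given an open set $U$ and $x\in U$, choose such an $f$ that is positive at $x$ and negative outside $U$. Then $\{f>0\}$ is a tame open neighborhood of $x$ contained in $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.dense}]
If $T$ has a periodic point $x$, of period $p$, then $X$ is the orbit of $x$. All eigenvalues of $A^p(x)$ have the same modulus, since otherwise the generalized eigenspaces would give a nontrivial dominated splitting. By the spectral radius formula, $B=A$ works. So assume that there are no periodic points, and regard $X$ as a subset of $\R^D$.

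Let $\epsilon>0$ be so small that every linear map $L$ with $\|L-A(x)\|<\epsilon$ for some $x$ is invertible and satisfies $\kappa(L)\le C$, for a constant $C$. Let $\cU\subset\Aut(\E,T)$ be the open ball of radius $\epsilon$ around $A$. Since $\epsilon$ and $\delta$ are arbitrarily small, it suffices to find $B\in\cU$ and $n$ with $\kappa(B^n(x))<2\delta n$ for all $x$.

\medskip

\emph{Step 1: local perturbations.}
Let $c$ be given by the Main Lemma, and take $N$ such that $c(2+\log_2h)<\delta h$ for all $h\ge N$. Fix $h\ge N$ and $x\in X$. The points $x,\dots,T^{h-1}x$ are distinct. So, using bump functions, we can extend the maps $L_0,\dots,L_{h-1}$ of the Main Lemma to an element of $\cU$. The $h$-th iterate of this element has distortion less than $\delta h$ at $x$, and hence on a tame neighborhood of $x$, by Lemma~\ref{l.tame}. Take a finite subcover and make it disjoint. We obtain a finite partition $\cP_h$ of $X$ into tame sets and, for each $Y\in\cP_h$, an automorphism $B_{h,Y}\in\cU$ with
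\begin{equation}\label{e.local}
\kappa\big(B_{h,Y}^h(y)\big)<\delta h\qquad\text{for all } y\in Y .
\end{equation}

\medskip

\emph{Step 2: a piecewise continuous perturbation.}
Choose a nonempty tame open set $W$ that is disjoint from $T^jW$ for $0<j<N$. By minimality, there is $H$ such that every orbit segment of length $H$ meets $W$. Let $W_h$ be the tame set of points of $W$ with first return time $h$. The sets
\begin{equation}\label{e.partition}
T^j(W_h\cap Y),\qquad N\le h\le H,\quad Y\in\cP_h,\quad 0\le j<h,
\end{equation}
form a finite partition of $X$ into tame sets. Define $B_*(x):=B_{h,Y}(x)$ for $x\in T^j(W_h\cap Y)$. Between two consecutive visits to $W$, the product of $B_*$ is one of those in \eqref{e.local}. Cutting an orbit segment at its visits to $W$, we get
\begin{equation}\label{e.piecewise}
\kappa\big(B_*^m(x)\big)\le\delta m+2CH\qquad\text{for all } x\in X,\ m\ge0 .
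\end{equation}

\medskip

\emph{Step 3: restoring continuity.}
Let $Z$ be the union of the boundaries of the sets \eqref{e.partition}. It is compact and thin, and $B_*$ is continuous outside it. Let $q$ bound the number of visits of any orbit to $Z$, and fix $n$ with
$$
2CH(q+1)+Cq<\delta n .
$$
There is $r>0$ such that, for every $x$, at most $q$ of the points $x,\dots,T^{n-1}x$ are at distance less than $r$ from $Z$. Indeed, otherwise we could let $r\to0$ and pass to a subsequence, obtaining an orbit that visits $Z$ at least $q+1$ times. Define
$$
B(x):=A(x)+\psi(x)\big(B_*(x)-A(x)\big),\qquad
\psi(x):=\min\{1,\ \dist(x,Z)/r\},
$$
with $\psi=1$ if $Z$ is empty. Since $B_*-A$ is bounded and $\psi$ vanishes on $Z$, the family $B$ is continuous, and $B\in\cU$.

For any $x$, at most $q$ factors of $B^n(x)$ differ from the corresponding factors of $B_*^n(x)$, and each has distortion at most $C$. The remaining factors form at most $q+1$ blocks, to which \eqref{e.piecewise} applies. Therefore
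$$
\kappa\big(B^n(x)\big)\le\delta n+2CH(q+1)+Cq<2\delta n .
$$
This proves the proposition, and with it the Main Theorem.
\end{proof}

\end{document}
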